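\documentclass[11pt,a4paper,headings=normal,numbers=noenddot,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\setkomafont{title}{\normalfont\Large}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb RP}\newcommand{\CP}{\mathbb CP}\newcommand{\HP}{\mathbb HP}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}\newcommand{\trf}{\operatorname{trf}}
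\newcommand{\cR}{\mathcal R}\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cA}{\mathcal A}

\title{Fibrewise positive scalar curvature, real projective bundles,
and the Whitehead conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed nonorientable manifold of even dimension at least $16$, with
fundamental group $\Z/2$ and non-Spin universal cover. Using Kuhn's solution of
the Whitehead conjecture, we show that every smooth $M$-bundle over a finite
complex which is trivialized near a $2$-skeleton of the fibre admits fibrewise
positive scalar curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

We solve the existence problem for fibrewise metrics of positive scalar curvature
(psc) for a class of bundles with high-dimensional fibres. The solution is
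integral, and the dimension of the base is arbitrary. For these bundles there is
no obstruction at all, so their structure group produces no nontrivial homotopy
classes of psc metrics in any degree.

\subsection*{The existence problem for families}

A closed simply connected manifold of dimension at least five admits a psc metric
unless it is Spin with nonzero Dirac index. This theorem of Gromov--Lawson
\cite{GL80} and Stolz \cite{St92} has two parts. Surgery reduces the question to
bordism, and the relevant bordism classes are then represented by psc manifolds.
Stolz uses $\HP^2$-bundles for the second part, and F\"uhring \cite{Fuh20}
gave analogues for complex and real projective bundles.

For a family of Spin manifolds, the family index obstructs fibrewise psc metrics
\cite{Hit74}. The first part of a converse is due to Ebert and Randal-Williams
\cite{ERW22}. They consider bundles of $d$-manifolds which are trivialized along
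a boundary with $2$-connected inclusion. For such a bundle over $X$, they show
that the problem is governed by the family Pontryagin--Thom map
\[
X\longrightarrow\Omega^\infty MT\theta(d),
\]
where $\theta$ is the tangential $2$-type of the fibre.

The second part asks for psc representatives of these maps. Over the circle,
Frenck \cite{Fre22} reduces the problem to ordinary bordism. Over higher spheres
there are rational results. Ebert and Randal-Williams treat simply connected
fibres with trivial rational Pontryagin classes \cite[Theorem~G]{ERW22}. Li
\cite{Li26} uses a quaternionic projective transfer to put fibrewise psc metrics
on a multiple of a Cayley plane bundle over $S^8$ with nonzero Witten genus. The
integral problem is of a different kind. The spectrum $MT\theta(d)$ is assembled
from finitely many shifted suspension spectra, and there is no list of generators
for its homotopy groups.

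We solve the integral problem for the unoriented structure, to which all other
tangential structures map, in even dimensions $d\ge16$. In place of a list of
generators we use the Whitehead conjecture on symmetric products of spheres,
proved by Kuhn \cite{Kuh82}.

\subsection*{Main results}

A connected $d$-manifold $M$ is \emph{of type $O$} if its tangent map
$M\to BO(d)$ is $2$-connected. Equivalently, $M$ is nonorientable,
$\pi_1M=\Z/2$, and the universal cover of $M$ is not Spin. Examples are
$\RP^2\times\CP^2\times S^{d-6}$, the Grassmannians of $k$-planes in $\R^n$ with
$n$ odd and $2\le k\le n-2$, and the connected sum of any of these with any
simply connected manifold.

For $M$ closed, let $N\subset M$ be the union of the handles of index at most two
in a handle decomposition. Write $\Diff(M,N)$ for the group of diffeomorphisms
which are the identity near $N$, and $\cR^+(M)$ for the space of psc metrics.

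\begin{main}\label{thm:A}
Let $M$ be a closed manifold of type $O$ and of even dimension $d\ge16$. Every
smooth $M$-bundle with structure group $\Diff(M,N)$ over a finite connected
complex admits a fibrewise psc metric. Moreover, every psc metric on one fibre
extends to a fibrewise psc metric.
\end{main}

\begin{corollary}\label{cor:main}
Let $M$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item For every $h\in\cR^+(M)$ and every $k\ge0$, the orbit map induces the
trivial map $\pi_k\Diff(M,N)\to\pi_k(\cR^+(M),h)$.
\item Let $E\to X$ be a bundle of closed $2$-connected $d$-manifolds over a finite
connected complex, containing a trivial disk bundle $X\times D^d$. Then the
fibrewise connected sum $E\#(X\times M)$ admits a fibrewise psc metric.
\end{enumerate}
\end{corollary}

The second statement applies to every Cayley plane bundle over $S^8$, by
\cite[Lemma~4.1]{Li26}. Some of these have nonzero $\widehat A$-genus
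\cite{Fre25,Li26}, and carry no fibrewise psc metric themselves.

Both results follow from a lifting theorem for the unoriented psc cobordism
category $\cP$, which we recall in Section~\ref{subsec:obstruction}.

\begin{main}\label{thm:B}
Let $d\ge16$ be even. Every based map from a finite connected complex to
$\Omega^\infty MTO(d)$ lifts up to homotopy to $\Omega B\cP$.
\end{main}

These theorems do not cover orientable fibres, and in particular they do not
settle the Spin case. The parity of $d$ is used when we apply the theorems of
Galatius and Randal-Williams. The trivialization near $N$ is needed in order to
apply \cite{ERW22}.

\subsection*{Outline of the proof}

In Section~\ref{sec:loops}, we turn closed psc families into loops in $B\cP$ by
cutting them along a sphere bundle. The use of two caps comes from
Ebert--Wiemeler \cite{EW24} and Li \cite{Li26}. We show that the required
stability of the caps does not depend on where the cut is made. This allows
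structure groups which act irreducibly.

In Section~\ref{sec:transfers}, we lift the geometric transfers of sphere bundles
and of real projective bundles, in all degrees.

In Section~\ref{sec:splitting}, we show that these transfers account for
everything at the prime $2$. Kashiwabara and Zare \cite{KZ18,KZ23} showed that
real projective bundles split off summands of Madsen--Tillmann spectra, and that
the Mitchell--Priddy spectrum $\Sigma^{-d}D(d)$ splits off $MTO(d)$. We prove that
modulo projective transfers, nothing is left of $MTO(d)$ except
$\Sigma^{-d}D(d)$. The Whitehead conjecture then implies that the remaining
classes come from sphere bundles. Section~\ref{sec:proofs} completes the proofs.

\section{From closed families to psc loops}\label{sec:loops}

In this section, we recall the obstruction to fibrewise psc metrics and evaluate
it on certain closed psc families. Throughout, $d\ge16$ is even.

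\subsection{The obstruction}\label{subsec:obstruction}

Write $MT(n)=MTO(n)=BO(n)^{-\gamma_n}$. We use the same symbol for a based space
and its suspension spectrum. A bundle $E\to Y$ of closed $n$-manifolds has a
Pontryagin--Thom map $\alpha_E:Y_+\to MT(n)$. By \cite{GMTW09} there is a cofibre
sequence
\begin{equation}\label{eq:cofibre}
MT(n+1)\xrightarrow{\ \beta\ }BO(n+1)_+\xrightarrow{\ s\ }MT(n)
\longrightarrow\Sigma MT(n+1),
\end{equation}
in which $s$ is the Pontryagin--Thom map of the universal sphere bundle. If $E$
is the fibrewise boundary of a bundle $Z\to Y$, then $\alpha_E$ is the composite
\begin{equation}\label{eq:boundary}
Y_+\xrightarrow{\ \trf\ }Z_+\longrightarrow BO(n+1)_+\xrightarrow{\ s\ }MT(n)
\end{equation}
of the Becker--Gottlieb transfer, the vertical tangent map, and $s$
\cite{Gen12,GT11}. The transfer followed by the projection induces multiplication
by the Euler characteristic of the fibre on homology \cite{BG75}. The same holds
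mod $2$ after twisting by a virtual bundle on the base.

All metrics on cobordisms are products near the boundary. A psc metric
$h\in\cR^+(W)_{g_0,g_1}$ is \emph{right stable} if gluing it in gives a weak
equivalence $\cR^+(W')_{g_1,g_2}\to\cR^+(W\cup W')_{g_0,g_2}$ for every following
cobordism $W'$ and every $g_2$. A \emph{torpedo metric} on a disk bundle of rank
at least three over a closed manifold is a connection metric with torpedo fibres
whose boundary metric is psc. Such metrics are psc. They exist in compact
families and form a connected space, as one sees by shrinking the fibres.

We use the following facts in dimension $d$. The first two are from
\cite[Theorems~D and~E]{ERW19} and \cite[Section~2]{ERW22}. The third is
\cite[Theorem~3.15]{EW24}, a form of Chernysh's theorem \cite{Che04}.
\begin{itemize}
\item[(R1)] Restriction of psc metrics to the boundary is a Serre fibration, and
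right stability is invariant under isotopies which may move the boundary metrics.
If $h$ is right stable, then a following metric $h'$ is right stable if and only
if $h\cup h'$ is.
\item[(R2)] If the outgoing boundary inclusion is $2$-connected, every incoming
psc metric extends to a right stable metric. If both boundary inclusions are
$2$-connected, then $h$ is right stable if and only if its reverse $h^\op$ is.
\item[(R3)] Torpedo metrics are right stable, when the disk bundle is viewed as a
cobordism from $\varnothing$ to its boundary.
\end{itemize}

Let $\cC$ be the category of unoriented $d$-dimensional cobordisms whose outgoing
boundary inclusion is $2$-connected. Let $\cP$ be the category of such cobordisms
with right stable psc metrics, and let $\cF$ be the homotopy fibre of
$B\cP\to B\cC$ over $\varnothing$.

\begin{theorem}[Ebert--Randal-Williams]\label{thm:ERW}
There is a fibre sequence
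\[
\Omega B\cP\longrightarrow\Omega B\cC\simeq\Omega^\infty MT(d)\longrightarrow\cF,
\]
whose first map is an infinite loop map. Let $W$ be a compact $d$-manifold of type
$O$ with $(W,\partial W)$ $2$-connected, and let $g\in\cR^+(\partial W)$. Then the
bundle over $B\Diff_\partial(W)$ with fibre $\cR^+(W)_g$ is the homotopy pullback
of a fibration over $\cF$ along
\[
B\Diff_\partial(W)\longrightarrow\Omega_0^\infty MT(d)\longrightarrow\cF,
\]
where the first map is the normalized Pontryagin--Thom map.
\end{theorem}

See \cite[Theorem~F, Sections~6 and~7.2]{ERW22}, and \cite[Section~4.3]{Li26} for
this formulation. The two infinite loop structures on $\Omega B\cC$ agree by
\cite{Ngu17}.

Let $\mathbf P$ be the connective spectrum of $\Omega B\cP$, and form the cofibre
sequence
\[
\mathbf P\longrightarrow MT(d)\xrightarrow{\ o\ }\mathbf C.
\]
Call a map of spectra $f:Z\to MT(d)$ \emph{positive} if $o\circ f\circ x=0$ for
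every finite connected based complex $X$ and every stable map $x:X\to Z$. Call it
\emph{positive at $p$} if this holds after localization at $p$. Since $X$ is
finite, a map which is positive at every prime is positive. Positivity is
preserved by sums and by precomposition. Theorem~\ref{thm:B} says that the
identity of $MT(d)$ is positive.

\subsection{Spines and stable metrics}

A \emph{spine} of a closed connected $d$-manifold $M$ is a closed submanifold $L$
of codimension at least three whose inclusion is $2$-connected. Let $Q_L$ be a
tubular neighbourhood and $M_L$ the closure of its complement.

Both $Q_L$ and $M_L$ are morphisms $\varnothing\to\partial Q_L$ in $\cC$. For
$Q_L$ this follows from the codimension. For $M_L$, general position shows that
$\partial Q_L$, $M_L$ and $M$ have the same fundamental group. With coefficients in
its group ring, $H_i(M_L,\partial Q_L)=H_i(M,L)=0$ for $i\le2$, and the Hurewicz
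theorem applies.

Choose a torpedo metric $h_L$ on $Q_L$. By (R3), every psc metric on $M$ is
isotopic to $h_L\cup h^\op$, for a metric $h$ on $M_L$ which is unique up to
isotopy. We say that the metric is \emph{stable along $L$} if $h$ is right stable.
By (R1), this is independent of $h_L$ and invariant under isotopies of $L$. It is
a case of the double stability of \cite{EW24}.

We will need a supply of small spines. If $Z$ is a connected complex with finite
$2$-skeleton, there is a closed $4$-manifold with a $2$-connected map to $Z$.
Indeed, embed a simplicial model of the $2$-skeleton in $\R^5$ and take the
boundary of a regular neighbourhood.

\begin{lemma}\label{lem:independent}
A psc metric which is stable along one spine is stable along every spine.
\end{lemma}

\begin{proof}
Suppose first that $L$ and $L'$ are disjoint spines, and that both boundary
inclusions of the cobordism $C:\partial Q_L\to\partial Q_{L'}$ between them are
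$2$-connected. By (R3), we may assume that the metric is
$h_L\cup h_C\cup h_{L'}^\op$. By (R1), it is stable along $L'$ exactly when $h_C$
is right stable, and stable along $L$ exactly when $h_C^\op$ is right stable.
These conditions are equivalent by (R2).

Now let $L$ be any spine. Choose a closed $4$-manifold $L'$ with a $2$-connected
embedding into the interior of a collar of $\partial Q_L$ in $M_L$. Then $L'$ is a
spine. Both $\partial Q_L$ and $\partial Q_{L'}$ map $2$-connectedly to $M_L$, and
$C\to M_L$ is $3$-connected by general position. So the first paragraph applies,
and it remains to compare two $4$-dimensional spines. These can be made disjoint
by an isotopy. Then $C\to M$ is $3$-connected, and the first paragraph applies
again.
\end{proof}

We therefore speak simply of \emph{stable} metrics on $M$.

Let $V\to B$ be a vector bundle of rank $n+1\ge3$ over a compact connected
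$j$-manifold, with $n+j=d$. A metric on $B$, a connection on $V$, and round fibres
of sufficiently small radius determine psc metrics on the sphere bundle $S(V)$ and
the projective bundle $P(V)$. We call these \emph{collapsed metrics}. Any two of
them are isotopic.

\begin{lemma}\label{lem:collapsed}
Let $B$ be closed. The collapsed metrics on $S(V)$ and $P(V)$ are stable in each
of the following cases.
\begin{enumerate}
\item $n\ge\max(5,j+2)$.
\item $B=D(\nu)\cup B_0$, where $\nu$ has rank at least three over a closed
manifold $K$, the inclusion $K\to B$ is $2$-connected, and $B_0$ is obtained from
$D(\nu)$ by interior surgeries on spheres $S^k$ with $2\le k\le j-3$, over whose
traces $V$ extends.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $P(V)$; the proof for $S(V)$ is the same.

In the first case, $V\cong V'\oplus\R^3$. Put $k=n-3$, and consider the
$O(n-2)\times O(3)$-invariant metrics
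\[
dt^2+a(t)^2g_{S^k}+b(t)^2g_{S^2},\qquad 0\le t\le\ell,\quad a(0)=b(\ell)=0,
\]
on $S^n$. Their scalar curvature is
\[
-2k\frac{a''}a-4\frac{b''}b+k(k-1)\frac{1-a'^2}{a^2}+2\,\frac{1-b'^2}{b^2}
-4k\frac{a'b'}{ab}.
\]
Interpolate linearly between the pair $(a,b)$ of the round metric and a pair of
concave torpedo functions, with $a$ constant on $[\ell/3,\ell]$ and $b$ constant on
$[0,2\ell/3]$. Along this path all five terms are nonnegative, and at every point
the third or the fourth is positive. After shrinking the fibres, we obtain an
isotopy from a collapsed metric on $P(V)$ to a union of torpedo metrics on disk
bundles over $B\times\RP^2$ and $P(V')$. These have ranks $n-2$ and $3$. By (R3),
the metric is stable along the spine $B\times\RP^2$.

In the second case, $P(V|_K)$ is a spine. Use a torpedo metric on $D(\nu)$ and a
connection pulled back from $K$. The resulting collapsed metric on
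$P(V|_{D(\nu)})$ is a torpedo metric, hence right stable. It suffices to show that
collapsed metrics remain right stable under each surgery.

Choose the base metric to be the product of a round and a torpedo metric on
$S^k\times D^{j-k}$. Choose the connection to be trivial there, in the
trivialization given by the trace. The surgery then replaces a torpedo metric on
$\RP^n\times S^k\times D^{j-k}$ by one on $\RP^n\times D^{k+1}\times S^{j-k-1}$
with the same boundary value. Both disks have dimension at least three. By (R1)
and (R3), the old and the new metric are each right stable exactly when the metric
on their common complement is.
\end{proof}

\subsection{The loop of a closed family}

Let $\pi:E\to Y$ be a bundle of closed connected $d$-manifolds over a finite
connected complex, and let $L\subset E$ be a subbundle whose fibres are spines.
Define
\[
\tau_L:Y_+\xrightarrow{\ \trf\ }L_+\longrightarrow BO(d+1)_+,
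\]
where the second map classifies $T_\pi E|_L\oplus\R$.

\begin{proposition}\label{prop:loop}
If $E$ has a fibrewise psc metric which is stable on every fibre, then
\[
o\circ(\alpha_E-s\circ\tau_L)=0.
\]
\end{proposition}

\begin{proof}
Choose a fibrewise tubular neighbourhood $Q$ of $L$, with complement $E_L$, and a
fibrewise torpedo metric on $Q$ with boundary values $g_y$. By (R1), the spaces
$\cR^+(E_{L,y})_{g_y}$ form a Serre fibration over $Y$. By (R3), gluing maps it by
a fibrewise weak equivalence to the bundle with fibres $\cR^+(E_y)$. So the given
metric lifts, up to homotopy, to a family of metrics on $E_L$. These are right
stable by hypothesis.

We now have two families of morphisms $E_{L,y}$ and $Q_y$ in $\cP$, from
$\varnothing$ to $(\partial Q_y,g_y)$. The first path followed by the inverse of
the second defines a map $Y\to\Omega B\cP$. We compute its image in the full
cobordism category, as in \cite[Section~3.4]{Li26}. Composing both morphisms with
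$Q^\op$ does not change the homotopy class of the loop. It turns them into the
closed families $E$ and $Q\cup Q^\op$. Hence the image is
$\alpha_E-\alpha_{Q\cup Q^\op}$.

The double $Q\cup Q^\op$ bounds $Q\times[0,1]$, which retracts fibrewise to $L$.
So $\alpha_{Q\cup Q^\op}=s\circ\tau_L$ by \eqref{eq:boundary}.
\end{proof}

\section{The geometric transfers}\label{sec:transfers}

We first remove the correction term in Proposition~\ref{prop:loop} by treating
sphere bundles. We then turn to real projective bundles over a varying base.

\subsection{Sphere bundles}

\begin{proposition}\label{prop:sphere}
The map $s:BO(d+1)_+\to MT(d)$ is positive.
\end{proposition}

\begin{proof}
Fix a prime $p$ and write $d=2m$. We construct a closed subgroup $H\subset O(d+1)$
with $\chi(O(d+1)/H)$ prime to $p$, and an $H$-invariant spine $L\subset S^d$ with
$\chi(L)\in\{0,2\}$. A spine of $S^d$ is just a simply connected closed
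submanifold of codimension at least three. Each $H$ will have maximal rank, so
$\chi(O(d+1)/H)$ is an index of Weyl groups.

If $m$ is not a power of $p$, choose $m/2\le a<m$ with $\binom ma$ prime to $p$.
Take $H=O(2a)\times O(d+1-2a)$, for which the index is $\binom ma$, and take
$L=S^{d-2a}$.

If $p=2$ and $m$ is a power of $2$, take $H=(O(d/4)\wr\Sigma_4)\times O(1)$. The
index $m!/(4!\,((m/4)!)^4)$ is odd. Let $L=(S^{d/4-1})^4$ be the product of the
spheres of radius $1/2$ in the four blocks. It is simply connected because
$d\ge16$, and it has codimension four.

If $p$ is odd and $m$ is a power of $p$, put $b=d/p$ and take
$H=(O(b)\wr\Z/p)\times O(1)$. The index $m!/(p\,((m/p)!)^p)$ is prime to $p$. With
$\zeta=e^{2\pi i/p}$, let
\[
L=\Bigl\{(v_1,\dots,v_p,0)\in S^d:\ v_k\in\R^b,\ \sum_k\zeta^k|v_k|^2=0\Bigr\}.
\]
The equations are regular, because $0$ lies on no segment between two $p$-th
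roots of unity. So $L$ has codimension three and odd dimension, and $\chi(L)=0$.
The locus where all $v_k\ne0$ is the product of a convex set with $(S^{b-1})^p$,
and its complement has codimension at least $b$. Thus $L$ is simply connected if
$b>2$. If $b=2$, then $p\ge11$, and for each $k$ there is a point of $L$ with
$v_k=0$. The $p$ circles which generate $\pi_1L$ are therefore nullhomotopic.

By the Becker--Gottlieb transfer, every stable map from a finite complex to
$BO(d+1)_+$ factors $p$-locally through $\iota:Y_+\to BO(d+1)_+$, for a finite
connected subcomplex $Y\subset BH$. Let $E\to Y$ be the associated sphere bundle,
with its subbundle of spines $L$. The round metric is stable by
Lemma~\ref{lem:collapsed}(1).

The bundle $T_\pi E\oplus\R$ is pulled back along $\iota$. Hence
$\tau_L=\iota\circ c$, where $c:Y_+\to L_+\to Y_+$ is the transfer followed by the
projection. Proposition~\ref{prop:loop} gives
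\[
o\circ s\circ\iota\circ(1-c)=0.
\]
On homology, $1-c$ is multiplication by $1-\chi(L)=\pm1$. So it is an
equivalence, and $o\circ s\circ\iota=0$.
\end{proof}

\begin{corollary}\label{cor:closed}
Under the hypotheses of Proposition~\ref{prop:loop}, the map $\alpha_E$ is
positive.\qed
\end{corollary}

\subsection{Real projective bundles}

Let $\mu:MT(a)\wedge MT(b)\to MT(a+b)$ be induced by direct sum. Let
$\varpi_n:BO(n)_+\to MT(n)$ be the Pontryagin--Thom map of $P(\gamma_n\oplus\R)$,
and define
\[
t_n=\mu\circ(\varpi_n\wedge\id):BO(n)_+\wedge MT(d-n)\longrightarrow MT(d).
\]
A bundle $B\to Y$ of closed $(d-n)$-manifolds, with a rank $n$ vector bundle $V$ on
its total space, has a Pontryagin--Thom map
$\alpha_{B,V}:Y_+\to BO(n)_+\wedge MT(d-n)$. Transitivity of the collapse maps gives
\begin{equation}\label{eq:transitive}
t_n\circ\alpha_{B,V}=\alpha_{P(V\oplus\R)}.
\end{equation}

To realize arbitrary classes by such bundles, let $H$ be a compact Lie group, let
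$j$ be even, and consider $\theta:BO(j)\times BH\to BO(j)$. Then
$MT\theta=BH_+\wedge MT(j)$. We use two results of Galatius and Randal-Williams.
\begin{itemize}
\item Let $j\ge4$, and let $B_0$ be a compact connected $\theta$-manifold with
nonempty boundary and $j/2$-connected structure map. Consider the moduli spaces of
$\theta$-structured bundles with fibre $B_0\#^g(S^{j/2}\times S^{j/2})$ and
trivialized boundary. The Pontryagin--Thom map from their homotopy colimit over
$g$ to $\Omega^\infty_0MT\theta$ is a homology equivalence \cite{GRW17}.
\item For $j=2$, the same holds for a telescope of moduli spaces of connected
$\theta$-surfaces, with a fixed boundary which bounds disks \cite{GRW10}.
\end{itemize}
A homology equivalence is a stable equivalence. After capping off the boundary by
a fixed $\theta$-manifold, we obtain the following consequence. For $X$ finite and
connected, every stable map $x:X\to MT\theta$ factors as
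\begin{equation}\label{eq:realize}
X\longrightarrow Y_+\xrightarrow{\ \alpha_{B,V}\ }MT\theta,
\end{equation}
where $B\to Y$ is one of the capped families, over a finite connected complex. For
$j=0$ this is immediate, with $B=Y\subset BH$.

\begin{proposition}\label{prop:projective}
If $n$ is a power of $2$ with $2\le n\le d$, then $t_n$ is positive at $2$.
\end{proposition}

\begin{proof}
Put $j=d-n$. By \eqref{eq:transitive}, \eqref{eq:realize} and
Corollary~\ref{cor:closed}, it suffices to choose the families so that
$E=P(V\oplus\R)$ contains a subbundle of spines and its collapsed metrics are
stable.

Suppose that $j\ge8$, and take $H=O(n)$. Choose a closed $4$-manifold $K$ with a
$2$-connected map to $BO(j)\times BH$. Since $j-4\ge4$, the induced rank $j$ bundle
splits as $TK\oplus\nu$. Thus $D(\nu)$ is a $\theta$-manifold with $2$-connected
structure map. Interior surgeries on spheres of dimensions $2,\dots,j/2-1$ turn it
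into a $\theta$-manifold $B_0$ with $j/2$-connected structure map. We use this
$B_0$, and cap off with $D(\nu)$.

Each stabilization is a surgery on a sphere of dimension $j/2-1$. The structure map
of a capped fibre is an isomorphism on $\pi_1$ and $\pi_2$, so $K$ includes
$2$-connectedly into it. Hence the restriction of $E$ to $Y\times K$ is a subbundle
of spines, and Lemma~\ref{lem:collapsed}(2) gives stability.

Suppose now that $j\le6$, so that $n\ge16$. Take $H=O(n/4)\wr\Sigma_4$. Since
$\chi(O(n)/H)$ is odd, the transfer allows us to replace $BO(n)$ by $BH$ at the
prime $2$. For $j=4,6$, obtain $B_0$ from $D^j$ by surgery and cap off with a disk.
The submanifold
\[
(S^{n/4-1})^4/\{\pm1\}\subset P(\R^n)\subset P(\R^n\oplus\R)
\]
is $H$-invariant and has codimension four. Its inclusion is an isomorphism on
$\pi_1$, and hence $2$-connected. So it defines a subbundle of spines in $E$.
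Lemma~\ref{lem:collapsed}(1) gives stability.
\end{proof}

\section{The Madsen--Tillmann spectrum modulo transfers}\label{sec:splitting}

In this section all spectra are localized at $2$, and cohomology has coefficients
in $\F_2$. The spectra are bounded below and of finite type, so cohomology detects
equivalences. For maps $f,f'$ with target $MT(d)$, write $f\equiv f'$ if $f-f'$ is
a sum of maps which factor through the $t_n$ of Proposition~\ref{prop:projective}.
In that case $f-f'$ is positive at $2$. It also vanishes on $H^{-d}$, since the
source of $t_n$ has no cells below dimension $n-d$.

\subsection{Reduction to line bundles}

Writing the Thom class as $U_n=(x_1\cdots x_n)^{-1}$, we identify
\[
H^*MT(1)^{\wedge n}=U_n\cdot\F_2[x_1,\dots,x_n]
\]
as a module over the Steenrod algebra $\cA$. The iterated product $\mu$ identifies
$H^*MT(n)$ with the symmetric functions in this module. In \eqref{eq:cofibre},
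$\beta^*$ is the inclusion of the polynomials, and restriction to the preceding
Madsen--Tillmann spectrum is the residue in the last variable.

Let $\lambda$ be the tautological line on $P(\gamma_n)$, and let
$T=\lambda\otimes\lambda^\perp$ be the vertical tangent bundle. Define
\[
b_n:BO(n)^{-\gamma_n}\longrightarrow P(\gamma_n)^{-\gamma_n-T}
\longrightarrow P(\gamma_n)^{-\lambda-T}\longrightarrow MT(1)\wedge MT(n-1)
\]
by the collapse map, the zero section of $\lambda^\perp$, and the classifying map
of $(\lambda,T)$. Geometrically, $b_n$ blows up the origin of $\gamma_n$. The usual
formula for integration along a projective bundle gives
\[
\begin{aligned}
b_n^*f&=\sum_if\bigl(x_i,(x_k+x_i)_{k\ne i}\bigr),\\
\varpi_n^*f&=f(x_1,\dots,x_n)+\sum_if\bigl(x_i,(x_k+x_i)_{k\ne i}\bigr).
\end{aligned}
\]
Consequently the self-map
\begin{equation}\label{eq:phi}
\phi_n=\varpi_n\circ\beta+\mu\circ b_n:MT(n)\longrightarrow MT(n)
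\end{equation}
is the identity on cohomology, and so is an equivalence.

\begin{lemma}\label{lem:lines}
There is a map $r:MT(d)\to MT(1)^{\wedge d}$ with $\mu\circ r\equiv\id$.
\end{lemma}

\begin{proof}
We show, by descending induction on $k$, that each product map
\[
\mu':MT(n_1)\wedge\dots\wedge MT(n_k)\longrightarrow MT(d),\qquad n_i\ge1,
\]
is congruent to a map which factors through $\mu:MT(1)^{\wedge d}\to MT(d)$. For
$k=d$ there is nothing to prove. Otherwise some $n=n_i$ exceeds $1$.

If $n$ is not a power of $2$, choose $0<a<n$ with $\binom na$ odd. The Grassmannian
of $a$-planes in $\R^n$ then has odd Euler characteristic. By the twisted transfer,
$MT(a)\wedge MT(n-a)\to MT(n)$ has a section. So $\mu'$ factors through a product
with $k+1$ factors.

If $n$ is a power of $2$, insert $\id=\phi_n\circ\phi_n^{-1}$ in the $i$-th factor.
By \eqref{eq:phi}, this writes $\mu'$ as the sum of a map factoring through $t_n$
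and a map factoring through a product with $k+1$ factors.
\end{proof}

\subsection{The Steinberg summand}

Let $GL_n(\F_2)$ act on rational functions of $x_1,\dots,x_n$ by substitution. The
Steinberg idempotent $\epsilon_n$ first sums over the triangular matrices and then
over the permutations. Let $E_i$ denote $\epsilon_2$ in the variables
$x_i,x_{i+1}$, and let $\mathrm{St}_n$ be the image of $\epsilon_n$ on
polynomials. We use the following results.
\begin{itemize}
\item[(S1)] The product of the $E_i$ along a reduced word for the longest
permutation is $\epsilon_n$, and $E_i\epsilon_n=\epsilon_n$ \cite{Kuh84}.
\item[(S2)] The classes $\mathrm{Sq}^IU_n$, with $I$ admissible of length exactly
$n$, form a basis of $\mathrm{St}_n$ \cite{MP83}.
\item[(S3)] There are spectra $S^0=D(0)\to D(1)\to\cdots\to H\F_2$, constructed from
symmetric products of spheres, such that $H^*D(n)$ is the quotient of $\cA$ by the
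span of the admissible monomials of length greater than $n$ \cite{MP83}.
\end{itemize}
Define $M(n+1)$ by the cofibre sequence
\begin{equation}\label{eq:D}
M(n+1)\xrightarrow{\ \delta\ }\Sigma^{-n}D(n)\longrightarrow\Sigma^{-n}D(n+1)
\longrightarrow\Sigma M(n+1).
\end{equation}

The operator $\epsilon_2$ is realized by $\RP^2$-bundles. To see this, put
\[
e=b_2\circ\phi_2^{-1}\circ\mu:MT(1)^{\wedge2}\longrightarrow MT(1)^{\wedge2}.
\]
Let $\sigma$, $u$, $v$ replace $(x_1,x_2)$ by $(x_2,x_1)$, $(x_1,x_1+x_2)$,
$(x_1+x_2,x_2)$, respectively. Then $e^*=(1+\sigma)u$ and $u\sigma u=v$, so
\[
(e^*)^2=(1+\sigma)(1+v)=\epsilon_2.
\]
Moreover, \eqref{eq:phi} gives
$\mu-\mu\circ e=\varpi_2\circ\beta\circ\phi_2^{-1}\circ\mu$. Apply $e^2$ to
adjacent factors along a reduced word for the longest permutation. By (S1), we
obtain a self-map $w$ of $MT(1)^{\wedge d}$ with
\begin{equation}\label{eq:w}
w^*=\epsilon_d,\qquad \mu\circ w\equiv\mu.
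\end{equation}
The same construction shows that $\epsilon_n$ preserves $H^*MT(1)^{\wedge n}$ for
every $n$.

\begin{lemma}\label{lem:image}
The image of $\epsilon_n$ on $H^*MT(1)^{\wedge n}$ is $\cA\cdot U_n$. It has the
same dimension in each degree as $H^*\Sigma^{-n}D(n)$.
\end{lemma}

\begin{proof}
Call the image $I_n$. It consists of symmetric functions, and by (S1) it is the
common fixed space of the $E_i$. The identity
\[
\frac1{x_1(x_1+x_2)}+\frac1{x_2(x_1+x_2)}=\frac1{x_1x_2}
\]
shows that $\cA\cdot U_n\subset I_n$.

The residue at $x_n=0$ commutes with $\cA$ and with $E_1,\dots,E_{n-2}$. So it maps
$I_n$ to $I_{n-1}$. A symmetric element without residue is a polynomial, so the
kernel is $\mathrm{St}_n$. By (S2), $\cA\cdot U_n$ contains this kernel. By
induction, it maps onto $\cA\cdot U_{n-1}=I_{n-1}$. Hence $I_n=\cA\cdot U_n$, and
the dimension count follows from (S2) and (S3).
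\end{proof}

\subsection{The Whitehead conjecture}

We use the mod $2$ form of Kuhn's theorem \cite{Kuh82}; see also \cite{MP83,KZ23}.

\begin{theorem}[Kuhn]\label{thm:Kuhn}
Let $X$ be a based CW complex. A stable map $X\to\Sigma^{-n}D(n)$ lifts through
$\delta$ if it vanishes on $H^{-n}$. For $n\ge1$ this condition always holds.
\end{theorem}

Call a map $MT(n)\to\Sigma^{-n}D(n)$ \emph{unital} if it is nonzero on $H^{-n}$.

\begin{lemma}\label{lem:unital}
Unital maps exist for all $n\ge0$. If $n\ge1$ and $\rho$ is unital, then every
stable map from a based CW complex to $\Sigma^{-n}D(n)$ factors through
\[
\rho\circ s:BO(n+1)_+\longrightarrow\Sigma^{-n}D(n).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be unital. The map $\rho\circ s$ vanishes on $H^{-n}$, since $U_n$
extends over $\Sigma MT(n+1)$. By Theorem~\ref{thm:Kuhn}, we get a map from
\eqref{eq:cofibre} to \eqref{eq:D}:
\[
\begin{tikzcd}[column sep=1.8em]
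BO(n+1)_+\arrow[r,"s"]\arrow[d,"\kappa"']&MT(n)\arrow[r]\arrow[d,"\rho"']
&\Sigma MT(n+1)\arrow[r]\arrow[d,"\rho'"']
&\Sigma BO(n+1)_+\arrow[d,"\Sigma\kappa"']\\
M(n+1)\arrow[r,"\delta"]&\Sigma^{-n}D(n)\arrow[r]&\Sigma^{-n}D(n+1)\arrow[r]
&\Sigma M(n+1).
\end{tikzcd}
\]
The desuspension of $\rho'$ is unital. Starting from the identity of $S^0$, this
proves existence.

The map $\rho'^*$ sends $\mathrm{Sq}^I$ to $\mathrm{Sq}^IU_{n+1}$. By (S3),
$H^*M(n+1)$ has a basis given by the admissible monomials of length $n+1$. By the
right-hand square and (S2), the composite
\[
BO(1)^{n+1}_+\longrightarrow BO(n+1)_+\xrightarrow{\ \kappa\ }M(n+1)
\]
therefore maps $H^*M(n+1)$ isomorphically onto $\mathrm{St}_{n+1}$. Its restriction
to the stable summand of $BO(1)^{n+1}_+$ defined by $\epsilon_{n+1}$ is thus an
equivalence. So $\kappa$ has a section, and $\delta$ factors through $\rho\circ s$.
The last assertion now follows from Theorem~\ref{thm:Kuhn}.
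\end{proof}

\begin{proposition}\label{prop:two}
The identity of $MT(d)$ is positive at $2$.
\end{proposition}

\begin{proof}
Let $q:MT(1)^{\wedge d}\to\mathbf D$ be the map to the telescope of $w$. The
integral homology groups of $MT(1)^{\wedge d}$ are finite $2$-groups, and $w^*$ is
idempotent. Hence $MT(1)^{\wedge d}$ is the wedge of the telescopes of $w$ and
$1-w$. In particular $q$ has a section $i$. By Lemma~\ref{lem:image}, $q^*$
identifies $H^*\mathbf D$ with $\cA\cdot U_d$.

For a unital map $\rho_0$, the composite
$\psi=\rho_0\circ\mu\circ i:\mathbf D\to\Sigma^{-d}D(d)$ is surjective on
cohomology, because its image contains the generator $U_d$. By the dimension count
in Lemma~\ref{lem:image}, $\psi$ is an equivalence. With $r$ as in
Lemma~\ref{lem:lines}, put
\[
\rho=\psi\circ q\circ r:MT(d)\longrightarrow\Sigma^{-d}D(d).
\]
This map is unital, since $\mu\circ r\equiv\id$ forces $r$ to be nonzero on
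$H^{-d}$.

Let $X$ be a finite connected based complex and $x:X\to MT(d)$. By
Lemma~\ref{lem:unital}, there is $y:X\to BO(d+1)_+$ such that $z=x-s\circ y$
satisfies $\rho\circ z=0$. Then $r\circ z$ vanishes in the telescope $\mathbf D$.
As $X$ is finite, $w^k\circ r\circ z=0$ for some $k$. Using \eqref{eq:w}, we find
\[
z\equiv\mu\circ r\circ z\equiv\mu\circ w^k\circ r\circ z=0.
\]
So $o\circ z=0$ by Proposition~\ref{prop:projective}. Also $o\circ s\circ y=0$ by
Proposition~\ref{prop:sphere}. Hence $o\circ x=0$.
\end{proof}

\section{Fibrewise positive scalar curvature}\label{sec:proofs}

It remains to treat the odd primes and to return to spaces of metrics.

\subsection{Proof of Theorem B}

Since $d+1$ is odd, the central element $-1\in O(d+1)$ reverses the orientation of
$\gamma_{d+1}$. The homology of $BO(d+1)$ with orientation coefficients is
therefore annihilated by $2$. By the Thom isomorphism, $MT(d+1)$ is contractible
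at every odd prime. At these primes $s$ is an equivalence by \eqref{eq:cofibre}, so
the identity of $MT(d)$ is positive there by Proposition~\ref{prop:sphere}.

Together with Proposition~\ref{prop:two}, this shows that the identity is positive.
Thus every stable map from a finite connected based complex to $MT(d)$ lifts to
$\mathbf P$. Taking adjoints proves the theorem.\qed

\subsection{Proof of Theorem A}

Let $W$ be the closure of $M\setminus N$. It is built from $\partial W$ by handles of
index at least three, and $M$ is built from $W$ by handles of index at least $d-2$.
So $(W,\partial W)$ and $(N,\partial N)$ are $2$-connected, and $W$ is of type $O$.

By (R2), $N$ has a right stable metric, with boundary value $g$ say. Gluing it in
gives a weak equivalence
\[
\cR^+(W)_g\longrightarrow\cR^+(M),
\]
which is equivariant for $\Diff_\partial(W)=\Diff(M,N)$.

Let $X\to B\Diff_\partial(W)$ classify the given bundle. By Theorem~\ref{thm:B},
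its composite with the map to $\cF$ in Theorem~\ref{thm:ERW} is nullhomotopic. The
bundle over $X$ with fibre $\cR^+(M)$ is therefore weakly equivalent, over $X$, to
a product. It follows that every point of a fibre lies on a section.

Finally, $\cR^+(M)$ is nonempty. The unoriented bordism ring is generated by even
real projective spaces and Dold manifolds, which carry psc metrics. Since
$M\to BO$ is $2$-connected, the bordism theorem \cite{GL80,RS01} gives a psc metric
on $M$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A class in $\pi_k\Diff(M,N)$ determines a bundle over $S^{k+1}$. Its image under the
orbit map is the obstruction to extending $h$ to a fibrewise psc metric. This
vanishes by Theorem~\ref{thm:A}.

For the second statement, let $F$ be the fibre of $E$. Then $F\#M$ is of type $O$.
As $F$ is $2$-connected, the complement of a disk in $F$ is built from its boundary
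by handles of index at least three. So $F\#M$ has a handle decomposition whose
handles of index at most two lie in the summand $M$. The bundle is trivialized
there, and Theorem~\ref{thm:A} applies.
\end{proof}

\end{document}
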